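\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[thm]
\numberwithin{equation}{section}

\def\EE{{\mathbb E}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\i{\mathrm{i}}
\def\one{\mathbf{1}}
\def\Re{\operatorname{Re}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[The spectral dichotomy for a rank-one kick]{The spectral dichotomy for a quantum system \\ with a periodic rank-one kick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hamiltonian with polynomial eigenvalues is kicked periodically by a rank-one projection. Combescure conjectured that non-summable power-law decay of the kick vector produces singular continuous quasi-energy spectrum. This is proved for each prescribed kick strength and almost every polynomial of degree at least two, and the dimension of the spectral measure is computed. From degree four on an exact dichotomy holds for arbitrary kick vectors: the spectrum is pure point if the vector is summable, and singular continuous otherwise. For almost every kick strength, the rotor is treated at every irrational period.
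\end{abstract}

\maketitle

\section{Introduction}

The long-time behaviour of a periodically driven quantum system is governed by the spectral type of its Floquet operator. States in the point subspace stay close to a finite-dimensional space for all time, whereas states in the continuous subspace escape to high energies \cite{EV}. Deciding between these possibilities is a basic problem in quantum chaos.

One of the simplest drivings is a periodic kick by the projection onto a single vector. Let $a_n$ be the coefficients of this vector in the unperturbed eigenbasis. Combescure \cite{Co}, building on work of Simon and Wolff \cite{SW} and Howland \cite{Ho}, proved that the spectrum is pure point for almost every kick strength if $\sum|a_n|<\infty$. For the harmonic oscillator with a Diophantine frequency she showed that a non-summable power law $|a_n|\asymp n^{-\gamma}$ leads to singular continuous spectrum. She conjectured that the same is true when the unperturbed eigenphases are given by a polynomial with a Diophantine coefficient (see \cite[Section IV]{MM}). The quadratic case is the kicked rotor of Milek and \v Seba \cite{MS}.

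Bourget proved singular continuity, for all non-trivial kick strengths and sufficiently slow decay of $a_n$, for polynomials of higher degree \cite{B1}, for the rotor at irrational periods, and for general spectra at almost every period \cite{B2}. McCaw and McKellar \cite{MM} related the conjecture to unproved bounds for Weyl sums. These arguments rest on the discrepancy of the eigenphases. A discrepancy bound $N^{-\eta}$ covers the exponents $\gamma<(1+\eta)/2$, so even square-root cancellation stops at $\gamma=3/4$, while non-summability persists up to $\gamma=1$.

We prove the metric form of the conjecture in the whole range, and show that Combescure's summability condition is typically necessary as well as sufficient. The conjecture for \emph{every} Diophantine polynomial and \emph{every} kick strength is not proved here.

Our main tool is an exact formula for the joint law of the distances from a perturbed eigenphase to two unperturbed ones. It plays the role of Minami's estimate \cite{Mi}, although only four parameters are random. It combines averaging by the mean value property, as in Lloyd's model \cite{Ll}, with the polynomials $(l-n)^2(l-m)^2$ which show that the moment curve is neighbourly \cite{Ga}. A second moment count of resonances was used to exclude eigenvalues, for random operators on trees, by Aizenman and Warzel \cite{AW}.

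\section{Set Up and Results}

\subsection{Set Up}
Write $\TT=\RR/\ZZ$ and $e(x)=e^{2\pi\i x}$, and let $\|x\|$ be the distance from $x$ to $\ZZ$. Let $H_0$ be the diagonal operator on $\ell^2(\NN)$, $\NN=\{1,2,\dots\}$, with real eigenvalues $\lambda_n$. Fix a unit vector $\psi=(a_n)$ with all $a_n\neq0$, put $p_n=|a_n|^2$, and let $\Pi$ be the projection onto $\psi$. The Floquet operator with period $T>0$ and kick strength $\kappa\notin2\pi\ZZ$ is
\begin{equation}
U=e^{-\i TH_0}e^{-\i\kappa\Pi}.
\end{equation}
The unperturbed eigenphases are $\theta_n=T\lambda_n/2\pi$. The spectral measure $\mu$ of $\psi$ is the probability measure on $\TT$ defined by
\[
\langle\psi,U^t\psi\rangle=\int_\TT e(-tx)\,d\mu(x),\qquad t\in\ZZ.
\]
If the $\theta_n$ are distinct modulo $1$, then $\psi$ is cyclic and the spectral type of $U$ is that of $\mu$. This is the case for almost all parameters in Theorems \ref{thm1} and \ref{thm2}.

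\subsection{Results}
The following dichotomy is our main result. We prove it in section 5.

\begin{thm}\label{thm1}
Fix $\psi$, $\kappa\notin2\pi\ZZ$ and any real sequence $(\omega_n)$. Let
\[
\theta_n=\omega_n+\beta_1n+\beta_2n^2+\beta_3n^3+\beta_4n^4.
\]
For almost every $(\beta_1,\dots,\beta_4)$ the measure $\mu$ is pure point if $\sum|a_n|<\infty$, and purely singular continuous if $\sum|a_n|=\infty$.
\end{thm}

No monotonicity or regularity of $(a_n)$ is assumed. For power laws two parameters suffice, and we can say more.

\begin{thm}\label{thm2}
Fix $\psi$ with $|a_n|\asymp n^{-\gamma}$, $\tfrac12<\gamma\leq1$, and fix $\kappa\notin2\pi\ZZ$ and any real sequence $(\omega_n)$. Let $\theta_n=\omega_n+\beta_1n+\beta_2n^2$. For almost every $(\beta_1,\beta_2)$ the following hold.
\begin{itemize}
\item[(i)] The measure $\mu$ is purely singular continuous.
\item[(ii)] For $\mu$-almost every $x$,
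\[
\lim_{\delta\to0}\frac{\log\mu([x-\delta,x+\delta])}{\log\delta}=2-2\gamma.
\]
\item[(iii)] If $\gamma<1$, the motion is ballistic in $n$: for every $\epsilon>0$,
\[
\lim_{M\to\infty}\frac1M\sum_{t=0}^{M-1}\ \sum_{M^{1-\epsilon}\leq n\leq M^{1+\epsilon}}|(U^t\psi)(n)|^2=1.
\]
\end{itemize}
\end{thm}

\begin{remark}
Terms of higher degree may be absorbed into $\omega_n$. By Fubini's Theorem the conclusion of Combescure's conjecture therefore holds, at each prescribed kick strength, for almost every polynomial of any degree $d\geq2$.
\end{remark}

In Theorem \ref{thm1} the null set cannot be chosen independently of $\kappa$. We call $\beta$ Diophantine if $\|q\beta\|\gg q^{-A}$ for some $A$ and all $q\in\NN$.

\begin{prop}\label{except}
There is a vector $\psi$ with $|a_n|$ non-increasing and $\sum|a_n|=\infty$ with the following property. If $\theta_n$ is a polynomial in $n$ and one of its non-constant coefficients is Diophantine, then $\mu$ has an atom for some $\kappa\notin2\pi\ZZ$.
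\end{prop}

If we discard a null set of kick strengths, as in Combescure's pure point theorem, we can treat individual rotors.

\begin{thm}\label{thm3}
Let $\theta_n=\alpha n^2+\beta n$, with $\alpha$ irrational and $\beta$ real. Then $\mu$ is purely singular continuous for almost every $\kappa$ in each of the following cases.
\begin{itemize}
\item[(a)] $|a_n|\gg1/n$.
\item[(b)] $\beta=0$, $\|q\alpha\|\gg_\epsilon q^{-1-\epsilon}$ for every $\epsilon>0$, $|a_n|$ is non-increasing, and $\sum|a_n|=\infty$.
\end{itemize}
\end{thm}

By Roth's Theorem, (b) applies to every real algebraic irrational $\alpha$. If the period is typical as well, there is an exact criterion for every Hamiltonian with discrete spectrum.

\begin{thm}\label{thm4}
Suppose $|\lambda_n|\to\infty$, and put
\[
V(E)=\sum_n\frac{p_n}{(E-\lambda_n)^2},\qquad \mathcal I=\int_\RR\min\{1,V(E)\}\,dE.
\]
If $\mathcal I<\infty$, then $\mu$ is pure point for every $T$ and almost every $\kappa$. If $\mathcal I=\infty$, then $\mu$ is purely singular continuous for almost every $(T,\kappa)$.
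\end{thm}

\begin{remark}
We always have $\mathcal I\leq4\sum|a_n|$, and $V\geq1$ within distance $|a_n|$ of $\lambda_n$. So if $\liminf(\lambda_{n+1}-\lambda_n)>0$, the criterion is again summability. For distinct integer eigenvalues the arithmetic statement involved is Cassels' doubly metric theorem \cite[Chapter VII]{Ca}; see also \cite{KP}.
\end{remark}

\section{Background}

\subsection{Poisson integrals}
The Poisson kernel $P_r(y)=\Re\frac{1+re(y)}{1-re(y)}$ satisfies
\begin{equation}\label{poisson}
P_{1-\delta}(y)\asymp\frac{\delta}{\delta^2+\|y\|^2},\qquad0<\delta\leq\tfrac12.
\end{equation}
Thus halving $\delta$ changes it by a bounded factor. For $K\geq1$, shifting $y$ by at most $K\delta$ changes it by a factor $O(K^2)$, and its mass on $\|y\|>K\delta$ is $O(1/K)$.

For a probability measure $\nu$ on $\TT$ let
\[
C_\nu(z)=\int_\TT\frac{1+ze(-x)}{1-ze(-x)}\,d\nu(x),\qquad|z|<1.
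\]
We use the following standard facts \cite[Section 1.3]{Si}. One has $|C_\nu'(z)|\leq2\Re C_\nu(z)/(1-|z|^2)$. As $r\to1$, $(1-r)C_\nu(re(x))\to2\nu(\{x\})$ for every $x$. For Lebesgue almost every $x$, $C_\nu(re(x))$ has a finite limit, whose real part is the density of the absolutely continuous part of $\nu$. The real part tends to infinity almost everywhere with respect to the singular part of $\nu$.

\subsection{Arithmetic estimates}
The results in this subsection are needed only for Proposition \ref{except} and Theorem \ref{thm3}.

Let $\tau$ be the divisor function and $\varphi$ Euler's function. Shiu's Theorem \cite{Sh} gives, uniformly for $(b,k)=1$ and $X\geq\max\{2,k^{11/10}\}$,
\begin{equation}\label{shiu}
\sum_{m\leq X,\ m\equiv b\ (k)}\tau(m)\ll\frac Xk\,\frac{\varphi(k)}{k}\log X.
\end{equation}

For $\alpha$ as in Theorem \ref{thm3}(b), Heath-Brown \cite{HB} proved that the number of pairs $m<n\leq N$ with $\|\alpha m^2-\alpha n^2\|\leq X/N$ is $N(X+O_\alpha(X^{7/8}))$ for $1\leq X\leq\log N$. We only need the consequence
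\begin{equation}\label{pair}
\#\{m,n\leq N:\|\alpha m^2-\alpha n^2\|\leq2/N\}\ll_\alpha N.
\end{equation}

Finally, if a polynomial has a Diophantine non-constant coefficient, its first $N$ values modulo $1$ have discrepancy $O(N^{-\eta})$ for some $\eta>0$. This follows from the Erd\H os--Tur\'an inequality and the classical estimates for Weyl sums \cite{Ba}.

\section{The spectral function}

Put $c=\cot(\kappa/2)$. For $|z|<1$ and $x\in\TT$ define
\begin{equation}
S(z)=\sum_np_n\frac{1+ze(-\theta_n)}{1-ze(-\theta_n)}-\i c,
\qquad
B(x)=\sum_n\frac{p_n}{\sin^2\pi(x-\theta_n)}\in(0,\infty].
\end{equation}
Note that $\Re S>0$. The perturbed spectrum is encoded in the boundary zeros of $S$. The results of this section are the unitary form of Aronszajn--Donoghue theory (cf. \cite{SW,Co}). We include the short proofs.

\begin{lem}\label{krein}
Let $\chi=(1-zU)^{-1}\psi$, $g=\langle\psi,\chi\rangle$ and $w_n=ze(-\theta_n)$. Then
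\begin{equation}\label{Cmu}
C_\mu(z)=\frac{1+c^2}{S(z)}-\i c,
\qquad
\chi(n)=\frac{2g\,a_n}{1-\i c}-\frac{(1+\i c)\,a_n}{S(z)(1-w_n)}.
\end{equation}
\end{lem}
\begin{proof}
We have $e^{-\i\kappa\Pi}=1-b\Pi$ with $b=1-e^{-\i\kappa}=2/(1-\i c)$. The equation $(1-zU)\chi=\psi$ reads $(1-w_n)\chi(n)=a_n(1-bgw_n)$, that is,
\[
\chi(n)=a_n\Bigl(bg+\frac{1-bg}{1-w_n}\Bigr).
\]
Pair this with $\psi$ and use $\sum p_n/(1-w_n)=(S+1+\i c)/2$. Solving for $g$ gives $bg=1+(1+\i c)/S$. Both identities follow, since $C_\mu=2g-1$.
\end{proof}

\begin{prop}\label{crit}
The measure $\mu$ is singular, and $S(re(x))\to0$ as $r\to1$ for $\mu$-almost every $x$. A point $x$ is an atom of $\mu$ if, and only if, $B(x)<\infty$ and $S(re(x))\to0$. Consequently the pure point part of $\mu$ is its restriction to $\{B<\infty\}$.
\end{prop}
\begin{proof}
Since $S+\i c$ is the transform of an atomic measure, $\Re S\to0$ along almost every radius. By \eqref{Cmu}, $1/S$ has finite radial limits almost everywhere. Hence
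\begin{equation}\label{real}
\Re C_\mu=(1+c^2)\frac{\Re S}{|S|^2}
\end{equation}
tends to $0$ almost everywhere, and $\mu$ is singular. So $\Re C_\mu\to\infty$, and thus $S\to0$, at $\mu$-almost every point.

As $r/|1-re(y)|^2$ increases with $r$, monotone convergence shows that $\Re S(re(x))/(1-r)\to B(x)/2$. At an atom we have $S(re(x))=O(1-r)$ by \eqref{Cmu}, so $B(x)<\infty$. Conversely, if $B(x)<\infty$ then $S'$ is bounded on the radius through $e(x)$, because $|1-re(y)|\geq|\sin\pi y|$. If also $S(re(x))\to0$, then $S(re(x))=O(1-r)$, and \eqref{Cmu} shows that $x$ is an atom.
\end{proof}

\begin{lem}\label{kappa}
If $B<\infty$ Lebesgue almost everywhere, then $\mu$ is pure point for almost every $\kappa$. If $B=\infty$ Lebesgue almost everywhere, then $\mu$ is purely singular continuous for almost every $\kappa$.
\end{lem}
\begin{proof}
Neither $B$ nor $F=S+\i c$ depends on $\kappa$. By \eqref{Cmu},
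\[
\frac1{2\pi}\int_0^{2\pi}\Re C_\mu(z)\,d\kappa=\frac1\pi\int_\RR\Re\frac{1}{F(z)-\i c}\,dc=1.
\]
So the average of $\mu$ over $\kappa$ is Lebesgue measure. Now apply Proposition \ref{crit}.
\end{proof}

\section{The averaging formula}

In this section we prove Theorems \ref{thm1} and \ref{thm2}. The kick strength is fixed, and implied constants may depend on $\kappa$ and $\psi$. Let $s\in\{2,4\}$ and
\[
\theta_n=\omega_n+\sum_{j=1}^s\beta_jn^j,\qquad y_n=x-\theta_n,\qquad(\beta,x)\in\TT^s\times\TT.
\]
By \eqref{Cmu} the measure $\mu=\mu_\beta$ depends weakly continuously on $\beta$. We may thus define a probability measure on $\TT^{s+1}$ by
\[
d\PP=d\mu_\beta(x)\,d\beta,
\]
and we write $\EE$ for its expectation. By Proposition \ref{crit} our task is to decide whether $B=\sum p_n/\sin^2\pi y_n$ is finite $\PP$-almost surely.

For sequences $w=(w_n)$ with $\sup|w_n|<1$ let
\[
\Phi(w)=(1+c^2)\Re\Bigl(\sum_np_n\frac{1+w_n}{1-w_n}-\i c\Bigr)^{-1}.
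\]
Then $\Phi>0$ and $\Phi(0)=1$. For $A\subset\NN$ and $0<r<1$ put
\[
u_r^A(\beta,x)=\Phi\bigl((re(y_n)\one_A(n))_n\bigr),\qquad u_r=u_r^\NN.
\]
By \eqref{Cmu}, $u_r(\beta,\cdot)=P_r*\mu_\beta$. So $u_r$ is the density of $(\beta,x+\xi)$, where $(\beta,x)$ has law $\PP$ and $\xi$ is independent with density $P_r$. In particular $u_r\,d\beta\,dx\to d\PP$ weakly as $r\to1$.

\begin{lem}\label{average}
Let $q\neq0$ be a polynomial of degree at most $s$ with integer coefficients, and let $Z$ be its set of zeros in $\NN$. Suppose $q\geq0$ on $A$. Then for every bounded Borel function $f$ of $y_Z=(y_n)_{n\in Z}$,
\[
\int f(y_Z)\,u_r^A\,d\beta\,dx=\int f(y_Z)\,u_r^{A\cap Z}\,d\beta\,dx.
\]
\end{lem}
\begin{proof}
Write $q(l)=\sum q_jl^j$. The translation $x\mapsto x+tq_0$, $\beta_j\mapsto\beta_j-tq_j$ preserves Lebesgue measure and sends $y_n$ to $y_n+tq(n)$. It therefore fixes $y_Z$. So we may replace $u^A_r$ by its mean over $t\in\TT$, which is the mean over $|\zeta|=1$ of
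\[
\zeta\mapsto\Phi(w(\zeta)),\qquad
w_n(\zeta)=\begin{cases}re(y_n)\zeta^{q(n)},&n\in A,\\0,&n\notin A.\end{cases}
\]
All exponents are non-negative integers. The series defining $\Phi(w(\zeta))$ converges uniformly on $|\zeta|\leq1$, and its real part is at least $(1-r)/(1+r)$. Hence $\Phi(w(\zeta))$ is harmonic in the disc and continuous on its closure. Its value at $\zeta=0$ is $u_r^{A\cap Z}$.
\end{proof}

The choice $q=1$ shows that each $u_r^A$ is a probability density. We also note that for $n\neq m$ the pair $(y_n,y_m)$ is uniformly distributed on $\TT^2$ under Lebesgue measure. Indeed $e(hy_n+h'y_m)$ has mean zero unless $h+h'=hn+h'm=0$, which forces $h=h'=0$.

\begin{prop}\label{law}
Let $Z=\{n\}$ and $s\in\{2,4\}$, or let $Z=\{n,m\}$ and $s=4$. Put $p_Z=\sum_{l\in Z}p_l$. Under $\PP$ the variable $y_Z$ has the density
\begin{equation}\label{density}
\rho_Z(y_Z)=\frac{(1+c^2)(1-p_Z)}{(1-p_Z)^2+\bigl(c-\sum_{l\in Z}p_l\cot\pi y_l\bigr)^2}.
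\end{equation}
These densities are bounded uniformly in $Z$.
\end{prop}
\begin{proof}
Apply Lemma \ref{average} with $A=\NN$ and $q(l)=(l-n)^2$ or $q(l)=(l-n)^2(l-m)^2$. Under $u_r\,d\beta\,dx$ the variable $y_Z$ then has the density
\[
u_r^Z=(1+c^2)\Re\Bigl(1-p_Z-\i c+\sum_{l\in Z}p_l\frac{1+re(y_l)}{1-re(y_l)}\Bigr)^{-1}\leq\frac{1+c^2}{1-p_Z}.
\]
We have $1-p_Z\geq\min\{p_1,p_2,p_3\}>0$. Since $(1+e(y))/(1-e(y))=\i\cot\pi y$, dominated convergence gives \eqref{density} as $r\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose first that $\sum|a_n|<\infty$. By Proposition \ref{law},
\[
\EE\min\{1,p_n/\sin^2\pi y_n\}\ll|a_n|.
\]
So the sum of these minima is almost surely finite. Almost surely no $y_n$ vanishes, and hence $B<\infty$. Thus $\mu_\beta$ is pure point for almost every $\beta$.

Now suppose that $\sum|a_n|=\infty$, and let $R_n$ be the event $\|y_n\|\leq|a_n|$. Substitute $y_l=|a_l|v_l$, $|v_l|\leq1$, in \eqref{density}. For fixed $v_l\neq0$ we have $p_l\cot(\pi|a_l|v_l)\to0$ as $l\to\infty$. Dominated convergence gives
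\[
\PP(R_n)\sim2|a_n|,\qquad\PP(R_n\cap R_m)\sim4|a_n||a_m|,
\]
as $n\to\infty$, respectively as $\min\{n,m\}\to\infty$ with $n\neq m$.

Given $\epsilon>0$, for all large $n_0$ the count $X=\sum_{n_0<n\leq N}\one_{R_n}$ therefore has variance at most $\EE X+\epsilon(\EE X)^2$. As $N\to\infty$ we have $\EE X\to\infty$, so Chebyshev's inequality yields $\PP(\bigcup_{n>n_0}R_n)\geq1-\epsilon$. It follows that almost surely infinitely many $R_n$ occur. Each of them contributes at least $\pi^{-2}$ to $B$. So $B=\infty$ almost surely, and $\mu_\beta$ is purely singular continuous for almost every $\beta$.
\end{proof}

From now on $s=2$ and $p_n\asymp n^{-2\gamma}$. The quadratic $(l-n)(l-m)$ is negative between its roots, so we first remove a whole block of sites and then compare with the full system. For $I\subset\NN$ let
\[
h_I(\delta,x)=\sum_{n\in I}p_nP_{1-\delta}(x-\theta_n),\qquad h(\delta,x)=h_\NN(\delta,x)=\Re S((1-\delta)e(x)).
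\]

\begin{lem}\label{block}
There is $c_1>0$ such that for $I=(N,2N]\cap\NN$, $8\leq L\leq N/2$ and $\delta=L/N$,
\[
\PP\bigl(h_I(\delta,x)<c_1L^{-2/3}N^{1-2\gamma}\bigr)\ll L^{-1/3}.
\]
\end{lem}
\begin{proof}
Put $r=1-\delta$, $w_n=re(y_n)$, $A=\NN\setminus I$ and
\[
p_I=\sum_{n\in I}p_n\asymp N^{1-2\gamma},\qquad Y=\sum_{n\in I}\frac{2p_nw_n}{1-w_n}.
\]
For distinct $n,m\in I$ the polynomial $(l-n)(l-m)$ is positive on $A$. By Lemma \ref{average} the variables $y_n$, $n\in I$, are uniform and pairwise independent under the density $u_r^A$. Each term of $Y$ has mean zero, so
\begin{equation}\label{variance}
\int|Y|^2u_r^A\,d\beta\,dx=\frac{4r^2}{1-r^2}\sum_{n\in I}p_n^2\ll\frac{p_I^2}{L}.
\end{equation}

Write $S(re(x))=S^A+Y$. Then $u_r^A=(1+c^2)\Re(1/S^A)$ and $\Re S^A\geq p_I$. Let $\epsilon=L^{-1/3}\leq\frac12$, and let $G$ be the set where $|Y|\leq\epsilon p_I$. On $G$ we have $\Re S\geq(1-\epsilon)\Re S^A$ and $|S|\leq(1+\epsilon)|S^A|$, so that $u_r\geq(1-3\epsilon)u_r^A$. By \eqref{variance} and Chebyshev's inequality,
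\[
\int_Gu_r\,d\beta\,dx\geq(1-3\epsilon)\bigl(1-O(\epsilon^{-2}L^{-1})\bigr)=1-O(L^{-1/3}).
\]
On $G$ we also have $h_I=p_I+\Re Y\geq p_I/2$. So with probability $1-O(L^{-1/3})$ both $h_I(\delta,x+\xi)\geq p_I/2$ and $\|\xi\|\leq L^{1/3}\delta$ hold. By \eqref{poisson} they imply $h_I(\delta,x)\gg L^{-2/3}p_I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) Fix $L\geq8$, and let $N$ run through the large powers of $2$. By \eqref{poisson} the block $I=(N,2N]$ contributes $\gg h_I(\delta,x)/\delta$ to $B$. By Lemma \ref{block} this contribution is
\[
\gg L^{-5/3}N^{2-2\gamma}\geq L^{-5/3}
\]
with probability $1-O(L^{-1/3})$. By Fatou's Lemma it is this large for infinitely many $N$ with probability $1-O(L^{-1/3})$. Letting $L\to\infty$ gives $B=\infty$ almost surely, and Proposition \ref{crit} applies.

(ii) We read off the dimension from the boundary behaviour of $S$, as in \cite{DJLS}. Take $L=N^\epsilon$ in Lemma \ref{block}, with $N$ a power of $2$. The Borel--Cantelli Lemma and \eqref{poisson} show, on letting $\epsilon\to0$ along a sequence, that almost surely $h(\delta,x)\geq\delta^{2\gamma-1+o(1)}$ as $\delta\to0$.

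The $y_n$ have uniformly bounded densities by Proposition \ref{law}. So for $X\geq2$,
\begin{equation}\label{moments}
\begin{split}
\EE\,h_{[1,X]}^{1/2}&\ll\sum_{n\leq X}|a_n|\int_\TT P_{1-\delta}^{1/2}\ll\delta^{1/2}X^{1-\gamma}\log X\,\log\frac1\delta,\\
\EE\,h_{(X,\infty)}&\ll\sum_{n>X}p_n\ll X^{1-2\gamma}.
\end{split}
\end{equation}
Take $X=1/\delta$, and apply Markov's inequality and the Borel--Cantelli Lemma along dyadic $\delta$. Together with the lower bound this gives, almost surely,
\begin{equation}\label{hsize}
h(\delta,x)=\delta^{2\gamma-1+o(1)}.
\end{equation}
Almost surely $S(re(x))\to0$ as well. The bound on the derivative from section 3.1 then yields
\[
h(\delta,x)\leq|S((1-\delta)e(x))|\leq2\int_0^\delta h(t,x)\,\frac{dt}t=\delta^{2\gamma-1+o(1)}.
\]
Put $D=2-2\gamma$. By \eqref{real} and \eqref{poisson} we obtain
\begin{equation}\label{abel}
\int_\TT\frac{\delta^2}{\delta^2+\|x-x'\|^2}\,d\mu(x')=\delta^{D+o(1)}.
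\end{equation}
Hence $m(\delta)=\mu([x-\delta,x+\delta])\leq\delta^{D+o(1)}$. Now let $\Delta=\delta^{1-\epsilon}$. By this upper bound and a dyadic decomposition, the range $\|x-x'\|>\Delta$ contributes at most
\[
\delta^2\Delta^{D-2+o(1)}=\delta^{D+\epsilon(2-D)+o(1)}
\]
to \eqref{abel}, which is negligible. So $m(\Delta)\geq\Delta^{D/(1-\epsilon)+o(1)}$. Let $\epsilon\to0$.

(iii) It suffices to treat rational $\epsilon\in(0,1)$. Let $\delta=1/M$ and $r=1-\delta$, and let $O$ be the set of $n$ outside $[M^{1-\epsilon},M^{1+\epsilon}]$. We use \eqref{moments} with $X=M^{1\mp\epsilon/2}$ along dyadic $M$, and interpolate by \eqref{poisson}. Almost surely,
\[
h_O(\delta,x)\leq\delta^{2\gamma-1+o(1)}\bigl(\delta^{\epsilon(1-\gamma)}+\delta^{\epsilon(\gamma-1/2)}\bigr).
\]
By \eqref{hsize}, for almost every $\beta$ we thus have $h_O/h\to0$ at $\mu$-almost every $x$. Fix such a $\beta$ for which (i) also holds. Parseval's identity, Lemma \ref{krein} and \eqref{real} give
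\begin{align*}
\frac1M\sum_{t<M}\sum_{n\in O}|(U^t\psi)(n)|^2
&\ll(1-r^2)\int_\TT\sum_{n\in O}\bigl|\bigl((1-re(x)U)^{-1}\psi\bigr)(n)\bigr|^2dx\\
&\ll(1-r^2)\sum_{t\geq0}r^{2t}|\hat\mu(t)|^2+\int_\TT\frac{h_O}{h}\,(P_r*\mu)\,dx.
\end{align*}
The first term tends to $0$ by Wiener's Theorem, since $\mu$ is continuous. By \eqref{poisson}, for any $K\geq1$ the second is
\[
\ll\frac1K+\int_\TT\min\Bigl\{1,K^4\frac{h_O}{h}\Bigr\}\,d\mu.
\]
Let $M\to\infty$ and then $K\to\infty$.
\end{proof}

\section{Typical kick strengths}

In this section we prove Theorems \ref{thm3} and \ref{thm4}. By Lemma \ref{kappa} we only have to decide whether $B$ is finite Lebesgue almost everywhere. Theorem \ref{thm3}(a) requires a mean square bound for Weyl sums which loses no more than one logarithm.

\begin{lem}\label{weyl}
Fix a smooth $W\geq0$ with support in $(1,2)$ and $\int W=1$. Let $\theta_n=\alpha n^2+\beta n$ and $|\alpha-a/q|\leq q^{-2}$, with $(a,q)=1$. If $q^{3/5}\leq N\leq q^{2/3}$ and $N^{5/6}\leq H\leq N$, with $N\geq 2$, then
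\[
\sum_{1\leq k\leq H}\Bigl|\sum_nW(n/N)e(k\theta_n)\Bigr|^2\ll HN\log N.
\]
\end{lem}
\begin{proof}
Expand the square, and sum by parts twice for each fixed difference $v$ of the two indices. The $k$th term is $\ll N\sum_{|v|<N}(1+N\|2\alpha kv\|)^{-2}$. Put $X=2HN$, so that $X\geq q^{11/10}$. For $m\leq X$ we have $|m\alpha-ma/q|\leq2/N$. The whole sum is therefore $\ll HN+N\Sigma$, where $J=q/N$ and
\[
\Sigma=\sum_{-q/2<j\leq q/2}(1+|j|/J)^{-2}\sum_{m\leq X,\ am\equiv j\ (q)}\tau(m).
\]
Let $d=(j,q)$. In the inner sum $m=dm'$, with $m'$ in a reduced class modulo $q/d$. We use $\tau(m)\leq\tau(d)\tau(m')$, the bound \eqref{shiu} and $\varphi(d)\varphi(q/d)\leq\varphi(q)$. The inner sum is
\[
\ll\frac Xq\,\frac{\varphi(q)}q\,\Theta(d)\log X,\qquad\Theta(d)=\frac{d\,\tau(d)}{\varphi(d)}.
\]
We have $\Theta(d)=\sum_{l|d}\vartheta(l)$, where $\vartheta\geq0$ is multiplicative, with $\vartheta(p)=(p+1)/(p-1)$ and $\vartheta(p^i)=p/(p-1)$ for primes $p$ and $i\geq2$. Hence
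\[
\sum_{j\neq0}\frac{\Theta((j,q))}{(1+|j|/J)^2}\leq2J\sum_{l|q}\frac{\vartheta(l)}l\ll J\prod_{p|q}\bigl(1+p^{-1}+O(p^{-2})\bigr)\ll\frac{Jq}{\varphi(q)}.
\]
The term $j=0$ obeys the same bound, as $\tau(q)\ll q^{1/3}\leq J$. Thus $\Sigma\ll(XJ/q)\log X\ll H\log N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(a) Fix $K\geq1$, and let $q$ be a large denominator of a convergent of $\alpha$. For each power of two $N\in[q^{3/5},q^{2/3}]$ let $H=\lfloor N/(K\log q)\rfloor$ and
\[
f_N(x)=\frac1N\sum_nW(n/N)\frac{\sin^2\pi H(x-\theta_n)}{H\sin^2\pi(x-\theta_n)}.
\]
This sum of Fej\'er kernels has mean $1+o(1)$. By Lemma \ref{weyl} its variance is $O(1/K)$. So $f_N\geq\frac12$ outside a set of measure $O(1/K)$. Where $f_N\geq\frac12$, the hypothesis $p_n\gg n^{-2}$ gives
\[
\sum_{N<n\leq2N}\frac{p_n}{\sin^2\pi(x-\theta_n)}\gg\frac HN\gg\frac1{K\log q}.
\]
There are $\gg\log q$ values of $N$. By Markov's inequality, outside a set of measure $O(1/K)$ this bound holds for at least half of them. The terms of $B$ with $n>q^{3/5}$ then sum to $\gg1/K$. By Fatou's Lemma this happens for infinitely many $q$ outside a set of measure $O(1/K)$, and there $B=\infty$. Let $K\to\infty$.

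(b) The argument is of the type used by Boshernitzan and Chaika \cite{BC}. Suppose that $B<\infty$ on a set of positive measure. Then there are $n_0$ and a compact set $E$ with $|E|>0$ such that $\dist(\theta_n,E)\geq|a_n|$ for $n>n_0$.

Consider the arcs of radius $1/N$ about the points $\theta_n$, $n_0<n\leq N$. By \eqref{pair} the sum of their indicator functions is bounded in $L^2$. Choose a finite union of open arcs $\Omega\supset E$ with $|\Omega\setminus E|\leq\epsilon$. For large $N$, equidistribution shows that at least $|E|N/2$ of our arcs lie in $\Omega$. By the Cauchy--Schwarz inequality only $O(\epsilon^{1/2}N)$ lie in $\Omega\setminus E$. For small $\epsilon$, at least $|E|N/4$ of them therefore meet $E$. By Cauchy--Schwarz again, the union of these has measure $\gg|E|^2$. So among their centres there is a $3/N$-separated set $Y_N$ with $\#Y_N\geq c_2N$, where $c_2>0$ does not depend on $N$.

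Put $\varrho_N=\min\{|a_N|,1/N\}$, which is non-increasing. Each $y\in Y_N$ satisfies
\[
\varrho_N\leq\dist(y,E)\leq1/N.
\]
Attach to $y$ the arc of radius $\varrho_N/4$. For fixed $N$ these arcs are disjoint. If the arcs of $y\in Y_N$ and $y'\in Y_{N'}$ meet, with $N<N'$, then
\[
\|y-y'\|\leq\varrho_N/2\leq\dist(y',E)\leq1/N'.
\]
So each $y$ interferes with at most one point of $Y_{N'}$.

Let $N$ run through the large powers of an integer $Q\geq1+2/c_2$. Remove from each $Y_{N'}$ the points whose arcs meet an arc of an earlier generation. There are at most $N'/(Q-1)\leq c_2N'/2$ of them. The remaining arcs are pairwise disjoint and have total length $\gg\sum_kQ^k\varrho_{Q^k}$, the sum being over all large $k$. This sum diverges by Cauchy's condensation test, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Put $\nu=2\pi/T$ and $f=\min\{1,V\}$. The partial fraction expansion of $\sin^{-2}$ gives
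\[
B(x)=\frac{\nu^2}{\pi^2}\sum_{m\in\ZZ}V(\nu(x+m)).
\]
The function $V$ is finite except at the $\lambda_n$. So, apart from countably many $x$, $B(x)$ is finite exactly when $\Psi(x,\nu)=\sum_mf(\nu(x+m))$ is finite. Since $\int_\TT\Psi\,dx=\mathcal I/\nu$, the first assertion follows.

Suppose $\mathcal I=\infty$. Let $f_R=f\one_{[-R,R]}$ and $\mathcal I_R=\int f_R$, and define $\Psi_R$ as above with $f_R$ in place of $f$. We work on $\TT\times[\nu_0,2\nu_0]$ for a fixed $\nu_0>0$. Unfolding gives
\[
\int_\TT\Psi_R^2\,dx=\frac1\nu\sum_{k\in\ZZ}\int_\RR f_R(E)f_R(E+k\nu)\,dE.
\]
The term $k=0$ is at most $\mathcal I_R/\nu$. For the others,
\[
\int_{\nu_0}^{2\nu_0}\sum_{k\neq0}f_R(E+k\nu)\,d\nu=\int_\RR f_R(E+v)\sum_{k:\ \nu_0\leq v/k\leq2\nu_0}\frac1{|k|}\,dv\leq2\,\mathcal I_R.
\]
So $\Psi_R/\mathcal I_R$ is bounded in $L^2$ as $R\to\infty$. For $k\in\ZZ$ and bounded $\phi$,
\[
\iint\Psi_R\,e(-kx)\phi(\nu)\,dx\,d\nu=\int_\RR f_R(E)\int_{\nu_0}^{2\nu_0}e(-kE/\nu)\phi(\nu)\,\frac{d\nu}{\nu}\,dE.
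\]
If $k\neq0$ the inner integral tends to $0$ as $|E|\to\infty$, so the whole expression is $o(\mathcal I_R)$. Hence $\Psi_R/\mathcal I_R\to1/\nu$ weakly in $L^2$. The integral of $\Psi$ over any set of positive measure is therefore infinite, and so $\Psi=\infty$ almost everywhere. Fubini's Theorem and Lemma \ref{kappa} complete the proof.
\end{proof}

\appendix

\section{Construction of an exceptional kick strength}

We prove Proposition \ref{except}. Let $M_0=0$ and $M_j=2^{j!}$ for $j\geq1$. Put $a_n=c_0/(jM_j)$ for $M_{j-1}<n\leq M_j$, where $c_0>0$ normalises $\psi$. This sequence is non-increasing and not summable. Let $\ell_j=1/(32M_j)$. We construct nested closed arcs $J_j$ of length $\ell_j$, $j\geq j_0$, such that for $j>j_0$
\begin{equation}\label{nested}
\sum_{n\leq M_j}\|x-\theta_n\|^{-2}\ll M_j^2,\qquad x\in J_j.
\end{equation}

By the discrepancy bound in section 3.2 we may choose $j_0\geq2$ so that, for $j>j_0$, any arc of length $3\ell_{j-1}$ contains at most $4\ell_{j-1}M_j$ of the points $\theta_n$, $n\leq M_j$. Let $J_{j_0}$ avoid all $\theta_n$ with $n\leq M_{j_0}$.

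Given $J=J_{j-1}$, write $\ell=\ell_{j-1}$ and $M=M_j$. Call a point $\theta_n$, $n\leq M$, near if it lies within distance $\ell$ of $J$. On $J$ the other points contribute at most $M\ell^{-2}\ll M^2$ to \eqref{nested}. Remove from $J$ the $2\ell_j$-neighbourhoods of the near points. The remaining set has measure at least $\ell-16\ell M\ell_j=\ell/2$. The integral over it of $\sum_{\mathrm{near}}\|x-\theta_n\|^{-2}$ is at most $4\ell M/\ell_j$. So it contains a point $x'$ where this sum is at most $8M/\ell_j=256M^2$. Within distance $\ell_j$ of $x'$ the sum grows by a factor at most $4$. We take for $J_j$ an arc of length $\ell_j$ in $J$ which contains $x'$.

At the common point $x$ of the arcs, \eqref{nested} shows that the $j$th block contributes $O(j^{-2})$ to $B(x)$ for $j>j_0$. The earlier terms are finite, so $B(x)<\infty$. Choose $\kappa$ with
\[
\cot\frac\kappa2=\sum_np_n\cot\pi(x-\theta_n).
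\]
The series converges absolutely by the Cauchy--Schwarz inequality. By dominated convergence $S(re(x))\to0$, and Proposition \ref{crit} shows that $x$ is an atom of $\mu$. \qed

\end{document}
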